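\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{que*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\oz}{\mathbf{Oz}}
\newcommand{\no}{\mathbf{No}}

\title[Polynomial equations in generalized power series]{Polynomial equations in generalized power series and omnific integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

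\begin{document}

\begin{abstract}
We prove an approximation theorem for the Hahn fields $K((G))$ of characteristic $0$. If a finite system of equations and inequations built from ring operations and truncations has a solution, then it has one in every truncation closed henselian subfield containing its coefficients and the monomials. We use this to describe which systems of polynomial equations and inequalities over $\Zb$ are solvable in Conway's ring $\oz$ of omnific integers. In particular, a system of equations has an infinite omnific solution if and only if a non-constant real polynomial curve of solutions passes through an integer point. We also show that every finite subset of $\oz$ lies in a finite tower of polynomial constructions over $\Zb$. It follows that finitely generated projective $\oz$-modules are free, and that $\SL_n(\oz)$ is generated by elementary matrices for $n\ge3$.
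\end{abstract}
\maketitle

\section{Introduction}

Fix a field $K$ of characteristic $0$ and an ordered abelian group $G$. The Hahn field $K((G))$ consists of the \textbf{generalized power series} $b=\sum_{\gamma\in G}b_\gamma t^\gamma$, with $b_\gamma\in K$, whose \textbf{support} $\supp(b)=\{\gamma:b_\gamma\neq0\}$ is well-ordered. We call $b_0$ the \textbf{constant term}. For $S\subseteq G$, we write $K((S))$ for the series supported in $S$, and $K[S]$ for the finite sums among them.

Arithmetic in this field takes place in the rings $Z+K((G^{<0}))$, where $Z$ is a subring of $K$. They supply integer parts of real closed fields \cite{MR}, and hence models of open induction \cite{She}. The best known example is the ring $\oz$ of \textbf{omnific integers}, where $Z=\Zb$, $K=\Rb$, $t=\omega^{-1}$, the exponents range over the class $\no$ of surreal numbers, and supports are sets. Conway considered both factorization and Diophantine equations in $\oz$ \cite[Ch.~5]{Con}. He conjectured that any two factorizations of an omnific integer have a common refinement.

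Later work has concentrated on factorization. Berarducci \cite{Ber} found the first irreducible series, and Pitteloud \cite{Pit} the first primes. Biljakovic, Kochetov and Kuhlmann \cite{BKK} carried these to other integer parts. L'Innocente and Mantova \cite{LM} developed a general factorization theory, and Fornasiero, Lavi, L'Innocente and Mantova \cite{FLLM} proved that random series of many order types are irreducible. Two central results of this line are the following.

\begin{thm}[\cite{Ber}, \cite{LM}]\label{thm:old}
In $K((\Rb^{\le0}))$, the ideal $J$ generated by the $t^\gamma$ with $\gamma<0$ is prime, and so is the element $t^{-\sqrt2}+t^{-1}+1$.
\end{thm}

More recently, Abramov announced a machine-checked proof of the refinement conjecture \cite{Abr}.

These results concern the equations $xy=b$ and $xy=zw$. Our aim is to treat \emph{all} polynomial systems, over all exponent groups. Each half of Theorem~\ref{thm:old} says that certain systems with no solution in finite sums acquire none in infinite series. We show that this is a general principle.

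\begin{defn}
A \textbf{cut} is a downward closed subset $C\subseteq G$. The \textbf{truncation} of $b$ at $C$ is $\tau_Cb=\sum_{\gamma\in C}b_\gamma t^\gamma$. A subfield of $K((G))$ is \textbf{admissible} if it contains $K[G]$, is closed under every $\tau_C$, and is relatively algebraically closed in $K((G))$.
\end{defn}

The smallest admissible field consists of the series algebraic over $K[G]$. Every real closed field is isomorphic to an admissible subfield of a Hahn field with $K\subseteq\Rb$ \cite{MR}. Our first result is the following.

\begin{thm}\label{thm:approx}
Let $F\subseteq K((G))$ be admissible. Consider a finite system of equations and inequations between terms built from unknowns, elements of $F$, the ring operations and the operators $\tau_C$. If it has a solution in $K((G))$, then it has a solution in $F$.
\end{thm}

Without the operators $\tau_C$, this is a case of the existential Ax--Kochen--Ershov principle \cite{KP}. With them, it is an approximation theorem in the manner of Artin \cite{Art} in which supports may be confined to prescribed intervals. By contrast, the full theory of a Hahn field with truncation interprets second order arithmetic \cite{Cam}.

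\begin{cor}\label{cor:rings}
Let $R=Z+K((G^{<0}))$ and let $F$ be admissible. Then $R\cap F$ is existentially closed in $R$ as a ring with divisibility, and with order if $K$ is ordered. The witnesses can be chosen with unchanged constant terms. In particular, an element of $R\cap F$ is irreducible, or prime, in $R\cap F$ if and only if it is so in $R$.

If $G$ is Archimedean, all of this holds with $Z+K[G^{<0}]$ in place of $R\cap F$.
\end{cor}

For systems with integer coefficients we can dispense with series altogether.

\begin{defn}
Let $k_0$ be the field of real algebraic numbers, and let $k_i$ be the real closure of $k_{i-1}(x_i)$, ordered by $x_i>k_{i-1}$. Put
\[ \Omega_0=\Zb,\qquad \Omega_i=\Omega_{i-1}+x_ik_{i-1}[x_i],\qquad \Omega_\infty=\bigcup_{i\in\Nb}\Omega_i. \]
Setting $x_i=0$ gives a ring homomorphism $\Omega_i\to\Omega_{i-1}$. The composite map to $\Zb$ is the \textbf{constant term}.
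\end{defn}

The \textbf{rank} of $G$, in $\Nb\cup\{\infty\}$, is its number of non-zero Archimedean classes.

\begin{thm}\label{thm:dioph}
Let $K$ be real closed, $G$ divisible of rank $r$, $F$ admissible, and $I=F\cap(\Zb+K((G^{<0})))$. Alternatively, let $I=\oz$ and $r=\infty$. Then a finite system of polynomial equations and inequalities over $\Zb$ has a solution in $I$ with constant term $a\in\Zb^n$ if and only if it has such a solution in $\Omega_r$.

Moreover, the rings $\Omega_r$, for $0\le r\le\infty$, have pairwise distinct existential theories.
\end{thm}

Thus the rank is a complete invariant for the existential theories of the integer parts constructed in \cite{MR}. For $\oz$ we obtain:

\begin{cor}\label{cor:curves}
Let $a\in\Zb^n$. A system of polynomial equations over $\Zb$ has a solution in $\oz^n\setminus\Zb^n$ with constant term $a$ if and only if it has a non-constant solution $f\in\Rb[X]^n$ with $f(0)=a$.
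\end{cor}

\begin{cor}\label{cor:re}
The existential theory of the ordered ring $\oz$ is recursively enumerable, and many-one equivalent to that of $\Zb$.
\end{cor}

Statements of the form $\forall\exists$ do not transfer in this way. For example, refinement holds in $\Rb[\Qb^{\le0}]$ and fails in $\Rb((\Qb^{\le0}))$ \cite{LM}. To reach such statements we prove a structure theorem. A \textbf{Hahn product} is the lexicographically ordered group of all functions $\Sigma\to\Rb$ with well-ordered support, for some totally ordered set $\Sigma$.

\begin{thm}\label{thm:tower}
Let $G$ be a Hahn product and let $Y\subseteq Z+K((G^{<0}))$ be finite. Then there are convex subgroups $H_1\subsetneq\dots\subsetneq H_{r+1}=G$ and finite tuples $z_1,\dots,z_r$ of series such that:
\begin{enumerate}
\item the entries of $z_i$ are supported in $H_{i+1}^{<0}\setminus H_i$ and are algebraically independent over $L_i=K((H_i))$;
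\item $Y\subseteq D_r$, where $D_0=Z$ and $D_i=\{p\in L_i[z_i]:p(0)\in D_{i-1}\}$.
\end{enumerate}
In particular, every finite subset of $\oz$ lies in a subring $D_r\subseteq\oz$ of this form, with $D_0=\Zb$.
\end{thm}

\begin{cor}\label{cor:linear}
\leavevmode
\begin{enumerate}
\item Every idempotent $n\times n$ matrix over $\oz$ is conjugate under $\GL_n(\oz)$ to a diagonal one. Thus finitely generated projective $\oz$-modules are free.
\item For $n\ge3$, the group $\SL_n(\oz)$ is generated by elementary matrices.
\item If $bc=de$ in $\oz$, then $b=fg$, $c=hi$, $d=fh$, $e=gi$ for some $f,g,h,i\in\oz$.
\end{enumerate}
\end{cor}

\begin{rem}
Part (3) is Conway's refinement conjecture. As far as we know, the proof announced in \cite{Abr} passes through polynomial presentations like those of Proposition~\ref{prop:poly}. We have not been able to examine that proof and we do not rely on it, but we claim no priority for part (3) or for Proposition~\ref{prop:poly}.
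\end{rem}

Our arguments use no ordinal-valued valuations. We enlarge an admissible field by one series whose proper truncations it already contains, a device due to Mourgues and Ressayre \cite{MR}. The main point is that this series can be replaced by its own long truncations, compatibly with truncation of everything algebraic over it. We prove this in Section~\ref{sec:adm} by means of a closure criterion. Section~\ref{sec:dioph} treats integer coefficients, and Section~\ref{sec:tower} uses the same criterion to build the towers. We leave the following open.

\begin{que*}
Is there a function $\rho$ such that every system of equations and inequalities over $\Zb$ in $n$ unknowns that is solvable in $\oz$ is solvable in $\Omega_{\rho(n)}$?
\end{que*}

\section{Preliminaries}

We use the valuation $v(b)=\min\supp(b)$, with $v(0)=\infty$. If $K$ is ordered, a series has the sign of its leading coefficient. If $K$ is real closed and $G$ is divisible, then $K((G))$ is real closed.

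The field $K((G))$ is henselian, and it is an immediate extension of each subfield containing $K[G]$. A henselian field of residue characteristic $0$ has no proper immediate algebraic extension \cite[Cor.~3.3.21]{ADH}. This gives the next two facts in the form we need.

\begin{fact}[{\cite[\S3.3]{ADH}}]\label{fact:hensel}
Let $E$ be a subfield of $K((G))$ containing $K[G]$. Its relative algebraic closure in $K((G))$ is its henselization. Hence $E$ is relatively algebraically closed if and only if it is henselian, and every embedding of valued fields from $E$ into a henselian field extends to the relative algebraic closure.
\end{fact}

\begin{fact}[{\cite[Thms.~2 and 3]{Kap}}]\label{fact:kap}
Let $F$ be henselian of residue characteristic $0$, and take a pseudo-Cauchy sequence in $F$ with no pseudo-limit in $F$. If $b$ and $b'$ are pseudo-limits of it in two valued extensions of $F$, then $b\mapsto b'$ extends to an isomorphism of valued fields $F(b)\to F(b')$ over $F$.
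\end{fact}

We write $\tau_{<\gamma}$ and $\tau_{\le\gamma}$ for the truncations at the two cuts determined by $\gamma\in G$. A truncation of $b$ is \textbf{proper} if it differs from $b$. A \textbf{segment} of $b$ is a series $\tau_{C'}b-\tau_Cb$ with $C\subseteq C'$. The \textbf{order type} of $b$ is that of its support.

For a convex subgroup $H\subseteq G$, let $\pi_Hb$ be the segment $\sum_{\gamma\in H}b_\gamma t^\gamma$. The map $\pi_H$ is a ring homomorphism on $K((G^{\le0}))$ and on $K((G^{\ge0}))$. If $G=Q\oplus H$, we identify $K((G))$ with $L((Q))$, where $L=K((H))$.

\begin{rem}\label{rem:minimal}
Let $F\ne K((G))$ be admissible, and let $b\notin F$ have the least possible order type. Then every proper truncation of $b$ is in $F$. The support of $b$ has no maximum, since otherwise $b$ would be a proper truncation plus a monomial. We call such a $b$ \textbf{minimal over $F$}.
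\end{rem}

\begin{lem}\label{lem:convex}
If $H\subseteq G$ is a convex subgroup, then $K((H))$ is relatively algebraically closed in $K((G))$.
\end{lem}
\begin{proof}
If $y$ is algebraic over $K((H))$, so is $y-\pi_Hy$. If this element were non-zero, its value would lie outside $H$ and have a positive multiple in $H$, against convexity.
\end{proof}

The next lemma is a finite form of Berarducci's convolution formula \cite[Lem.~7.5]{Ber}; see also \cite{vdD}.

\begin{lem}\label{lem:segments}
Let $x,y\in K((G))$ and let $C$ be a cut. We can write $x=\sum_ix_i$ and $y=\sum_jy_j$ as finite sums of non-zero segments so that each set $\supp(x_i)+\supp(y_j)$ is contained in $C$ or disjoint from $C$.
\end{lem}
\begin{proof}
The set $W=\{(\alpha,\beta)\in\supp(x)\times\supp(y):\alpha+\beta\notin C\}$ is upward closed for the product order. A product of two well-orders is well-founded and has no infinite antichain. Hence $W$ consists of the pairs lying above one of finitely many pairs $(\alpha_k,\beta_k)$. Split $x$ just before each $\alpha_k$, and $y$ just before each $\beta_k$. Membership in $W$ is then constant on each $\supp(x_i)\times\supp(y_j)$.
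\end{proof}

In particular, $\tau_C(xy)$ is the sum of the products $x_iy_j$ of the first kind.

The following theorems of Quillen and Suslin are used only for Corollary~\ref{cor:linear}.

\begin{fact}[{see \cite[Ch.~V, VI]{Lam}}]\label{fact:QS}
Let $L[z]$ be a polynomial ring in finitely many variables over a field. Finitely generated projective $L[z]$-modules are free, and $\SL_n(L[z])$ is generated by elementary matrices when $n\ge3$.
\end{fact}

\section{Admissible fields}\label{sec:adm}

\subsection{A closure criterion}

\begin{prop}\label{prop:criterion}
Let $A\subseteq K((G))$ be a truncation closed subring containing $K[G]$. Suppose that:
\begin{itemize}
\item[$(*)$] whenever $H\neq0$ is a convex subgroup, $y\in K((H))$ is algebraic over $A\cap K((H))$, and for each $\gamma\in H$ there is $a\in A$ with $v(y-a)>\gamma$, we have $y\in A$.
\end{itemize}
Then $A$ is an admissible field.
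\end{prop}
\begin{proof}
To see that $A$ is a field, it suffices to invert $1-e$ for $e\in A$ with $v(e)>0$. We use induction on the order type of $e$, and may assume $e\ne0$. Let $H$ be the convex subgroup generated by $\supp(e)$. Then $y=(1-e)^{-1}$ is in $K((H))$ and is algebraic over $A\cap K((H))$. Given $\gamma\in H$, choose $s\in\supp(e)$ and $n\ge1$ with $ns>\gamma$. Put $e_0=\tau_{<s}e$ and $e_1=e-e_0$. By induction $u=(1-e_0)^{-1}\in A$, and
\[ y-u\sum_{k<n}(ue_1)^k=y(ue_1)^n \]
has value $ns>\gamma$. So $y\in A$ by $(*)$.

By Fact~\ref{fact:hensel}, it remains to prove that $A$ is henselian. Let $P\in A[X]$ have coefficients of value $\ge0$, with $v(P(0))>0$ and $v(P'(0))=0$. Let $y\in K((G))$ be its root of positive value, and suppose that $y\notin A$. Consider
\[ \Delta=\{v(y-a):a\in A,\ v(a)>0\}, \]
a non-empty subset of $G^{>0}$. For $a$ as in this set, the Newton iterate $a'=a-P(a)/P'(a)$ is in $A$ and satisfies $v(y-a')\ge2v(y-a)$. Hence $\Delta$ has no maximum and is a cofinal subset of a convex subgroup $H\ne0$.

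The series $\bar y=\pi_Hy$ is a root of the polynomial obtained by applying $\pi_H$ to the coefficients of $P$. This polynomial is non-zero and has coefficients in $A\cap K((H))$. Since $v(y-\bar y)>H$, we have $v(\bar y-a)=v(y-a)$ for all $a$ as above. Thus $\bar y\in A$ by $(*)$. But then $v(y-\bar y)\in\Delta\subseteq H$, a contradiction.
\end{proof}

As a first use, we recover two known sources of admissible fields (see \cite{MR,For,vdD}).

\begin{cor}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item If $T\subseteq K((G))$ is truncation closed, then the relative algebraic closure $E$ of the field generated by $K[G]\cup T$ is admissible.
\item If $G$ is Archimedean, then the series $b$ such that $\tau_{\le\gamma}b\in K[G]$ for all $\gamma\in G$ form an admissible field.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), let $A$ consist of the series all of whose truncations are in $E$. It is truncation closed, and is a ring by Lemma~\ref{lem:segments}. If $y$ is as in $(*)$, then $y\in E$, and each proper truncation of $y$ is a truncation of an element of $A$. So $(*)$ holds and $A$ is admissible. As $T\subseteq A\subseteq E$, we get $A=E$.

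The set in (2) is a truncation closed ring. It satisfies $(*)$ because $G$ has no proper non-zero convex subgroup.
\end{proof}

\subsection{The successor case}

\begin{prop}\label{prop:step}
Let $F$ be admissible, let $b$ be minimal over $F$, and let $E$ be the relative algebraic closure of $F(b)$ in $K((G))$. Then $E$ is admissible, and there is a field embedding over $F$ from $E$ into an ultrapower of $F$ that commutes with every $\tau_C$.
\end{prop}
\begin{proof}
The field $E$ is admissible by Corollary~\ref{cor:examples}(1). Let $S=\supp(b)$. The series $c_s=\tau_{<s}b$, for $s\in S$, lie in $F$ and satisfy $v(b-c_s)=s$. They form a pseudo-Cauchy sequence with pseudo-limit $b$. Every pseudo-limit in $K((G))$ has $b$ as a truncation, so none is in $F$.

Fix an ultrafilter on $S$ containing all non-empty final segments, and denote the corresponding ultrapowers by a star. The operators $\tau_C$ act coordinatewise on $K((G))^*$ and preserve the henselian subfield $F^*$. The class $b^*\in F^*$ of $(c_s)_{s\in S}$ satisfies $v(b^*-c_s)=s$ for all $s\in S$. By Facts~\ref{fact:kap} and~\ref{fact:hensel}, there is an embedding of valued fields
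\[ \varphi\colon E\to F^* \]
over $F$ with $\varphi(b)=b^*$. Since $\varphi$ fixes the monomials, $v(\varphi(x))=v(x)\in G$ for all non-zero $x\in E$.

Call $x\in E$ \emph{good at $C$} if $\varphi(\tau_Cx)=\tau_C\varphi(x)$. The elements good at $C$ form a $K$-vector space containing $F$. Moreover,
\begin{equation}\label{eq:small}
\text{if } v(x)\notin C, \text{ then $x$ is good at $C$,}
\end{equation}
because both sides vanish. Let $A$ be the space of elements good at every cut. It is truncation closed, as $\tau_C\tau_{C'}=\tau_{C\cap C'}$. We show that $A=E$.

\emph{$A$ contains $b$.} If $S\subseteq C$, then $\tau_C$ fixes $b$ and every $c_s$, hence also $b^*$. Otherwise pick $s\in S\setminus C$ and apply \eqref{eq:small} to $b-c_s$.

\emph{$A$ is a ring.} Let $x,y\in A$ and let $C$ be a cut. We show that $xy$ is good at $C$. By Lemma~\ref{lem:segments} and additivity, we may assume that $\supp(x)+\supp(y)$ is contained in $C$ or disjoint from it. The same alternative then holds for $U+V$, where $U$ and $V$ are the convex hulls of the two supports. Write $U=C_2\setminus C_1$ with $C_1\subseteq C_2$ cuts. Since $x\in A$, we have $\tau_{C_2}\varphi(x)=\varphi(x)$ and $\tau_{C_1}\varphi(x)=0$. So almost all coordinates of $\varphi(x)$ are supported in $U$. Likewise, almost all those of $\varphi(y)$ are supported in $V$. Therefore $\tau_C$ either fixes both $xy$ and $\varphi(xy)$, or annihilates both.

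\emph{$A$ satisfies $(*)$.} Let $H$ and $y$ be as in $(*)$. Then $y$ is algebraic over $E$, so $y\in E$. If $H\not\subseteq C$, there is $a\in A$ with $v(y-a)\notin C$, and $y$ is good at $C$ by \eqref{eq:small}. Suppose that $H\subseteq C$. On $A$ the map $\varphi$ commutes with $\pi_H$, so it sends $A\cap K((H))$ into $K((H))^*$. Thus $\varphi(y)$ is algebraic over $K((H))^*$. By Lemma~\ref{lem:convex}, applied coordinatewise, $\varphi(y)\in K((H))^*$. Hence $\tau_C$ fixes both $y$ and $\varphi(y)$.

By Proposition~\ref{prop:criterion}, $A$ is admissible. It contains $F(b)$, so $A=E$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Starting from $F_0=F$, build an increasing chain of admissible fields $F_\alpha$ that exhausts $K((G))$, using Proposition~\ref{prop:step} at successor stages and unions at limits. Let $\alpha$ be least such that the system has a solution in $F_\alpha$. It is not a limit, as there are finitely many unknowns. If $\alpha=\beta+1$, then the system has a solution in an ultrapower of $F_\beta$, hence in $F_\beta$ by \L{}o\'s's theorem. So $\alpha=0$.
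\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rings}]
To a series $q$ attach the following conditions on an unknown $X$. If $q=0$, take $X=0$. Otherwise take
\[ \tau_{\le v(q)}X=q_{v(q)}t^{v(q)},\qquad \tau_{\le0}X-\tau_{<0}X=q_0, \]
together with whichever of $\tau_{\le0}X=X$ and $\tau_{\le0}X\ne X$ is true of $q$. These conditions have parameters in $K[G]$. Any series satisfying them has the same leading term and constant term as $q$, and lies in $R$ exactly when $q$ does.

Let $y\in R^n$ satisfy a quantifier-free formula with parameters in $R\cap F$. For each atomic subformula $p\mid p'$ with $p(y)\ne0$, add an unknown $w$ and the equation $pw=p'$. Consider all unknowns, both sides of each atomic subformula, and the differences of these sides. Impose on each of these terms the conditions attached to its value at the given solution. By Theorem~\ref{thm:approx} the resulting system has a solution in $F$. This yields a tuple in $R\cap F$ with the same constant terms as $y$, at which each atomic subformula has the same truth value. Note that divisibility in $R$ restricts to divisibility in $R\cap F$, since $F$ is a field.

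Irreducibility and primality are universal conditions in this language, so they are the same in both rings. The last assertion follows from Corollary~\ref{cor:examples}(2).
\end{proof}

\begin{rem}
Corollary~\ref{cor:rings} reduces the second half of Theorem~\ref{thm:old} to finite sums. For the first half, suppose that $b,c\notin J$ and $\supp(bc)\le-2\varepsilon<0$. By Theorem~\ref{thm:approx} there are finite sums $b'$, $c'$, each with an exponent greater than $-\varepsilon$, such that $\supp(b'c')\le-2\varepsilon$. This is absurd.
\end{rem}

\section{Equations with integer coefficients}\label{sec:dioph}

In this section $K$ is real closed, $G$ is divisible, and $\theta(Y)$ is a quantifier-free formula of ordered rings, without parameters, in $Y=(Y_1,\dots,Y_n)$. For $d\in\Nb$, consider the statement:
\begin{quote}
there is an $n$-tuple $f$ of polynomials of degree at most $d$ such that $f(0)=Y$ and $\theta(f(X))$ holds for all sufficiently large $X$.
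\end{quote}
By Tarski's theorem, we can compute a quantifier-free formula $\theta_d(Y)$ equivalent to it in all real closed fields.

\begin{lem}\label{lem:theta}
Let $1\le r<\infty$. The formula $\theta$ has a solution in $\Omega_r$ with constant term $a$ if and only if some $\theta_d$ has a solution in $\Omega_{r-1}$ with constant term $a$.
\end{lem}
\begin{proof}
The elements of $\Omega_r^n$ are the tuples $f(x_r)$ with $f\in k_{r-1}[X]^n$ and $f(0)\in\Omega_{r-1}^n$. The sign of a polynomial at $x_r$ is its sign at large arguments in $k_{r-1}$.
\end{proof}

\subsection{The case of finite rank}

\begin{prop}\label{prop:finite}
Suppose that $G$ has finite rank $r$. If $\theta$ has a solution $y$ in $\Zb+K((G^{<0}))$, then it has one in $\Omega_r$ with the same constant term.
\end{prop}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $H$ be the largest proper convex subgroup of $G$. It is divisible of rank $r-1$, and $G=\Gamma\oplus H$ with $\Gamma$ Archimedean. Put $L=K((H))$ and $Z=\Zb+K((H^{<0}))$. Our ring is then $Z+L((\Gamma^{<0}))$. By Corollary~\ref{cor:rings}, applied over $L$, we may assume that
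\[ y=c_0+\sum_{j=1}^mc_jt^{\gamma_j},\qquad c_0\in Z^n,\quad c_j\in L^n,\quad \gamma_j\in\Gamma^{<0}. \]

Write $\theta$ as a Boolean combination of sign conditions on polynomials of degree at most $e\geq1$. Let $W$ be the finite set of sums of at most $e$ of the $\gamma_j$, allowing repetitions and the empty sum. There is a homomorphism $\lambda$ from the group generated by $W$ to $\Zb$ that is strictly increasing on $W$. To find it, embed this group in $\Rb$, approximate the elements of a basis by rationals, and clear denominators. Put
\[ f(X)=c_0+\sum_{j=1}^mc_jX^{-\lambda(\gamma_j)}\in L[X]^n. \]
For each polynomial $P$ occurring in $\theta$, expansion gives $p_w\in L$ with
\[ P(y)=\sum_{w\in W}p_wt^w,\qquad P(f(X))=\sum_{w\in W}p_wX^{-\lambda(w)}. \]
So $P(f(X))$ has the sign of $P(y)$ for all large $X\in L$. Hence $\theta_d(c_0)$ holds for some $d$. Now apply the induction hypothesis to $\theta_d$, and then Lemma~\ref{lem:theta}.
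\end{proof}

\subsection{The general case}

\begin{lem}\label{lem:ranks}
Let $r\ge1$ and put $u_0=1$. The system
\[ w_i^2=(u_{i-1}^2+1)u_i^2,\qquad u_i\ne0\qquad(1\le i\le r) \]
is solvable in $\Omega_r$ but not in $\Omega_{r-1}$.
\end{lem}
\begin{proof}
One solution is $u_i=x_i$, $w_i=x_i\sqrt{u_{i-1}^2+1}$. Given any solution in $\Omega_\infty$, let $\ell_i$ be least with $u_i\in\Omega_{\ell_i}$. It suffices to show that $\ell_i>\ell_{i-1}$.

Put $j=\ell_{i-1}$ and suppose that $u_i\in\Omega_j$. Then $w_i\in k_j\cap\Omega_\infty=\Omega_j$. If $j=0$, then $u_{i-1}$ is a non-zero integer and $u_{i-1}^2+1$ is a rational square, which is impossible. If $j>0$, then $q=w_i/u_i$ lies in $k_{j-1}[x_j]$, as this ring is integrally closed. From $(q-u_{i-1})(q+u_{i-1})=1$ we get $u_{i-1}\in k_{j-1}\cap\Omega_\infty=\Omega_{j-1}$, against the choice of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dioph}]
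Let $\theta$ have a solution in $I$. Any finite tuple in $\oz$ lies in $\Zb+\Rb((G^{<0}))$ for some divisible group $G$ that is a set. So in both cases we have a solution in $\Zb+K((G^{<0}))$, with $G$ of rank at most $r$. By Corollaries~\ref{cor:rings} and~\ref{cor:examples}(1), there is a solution with the same constant term that is algebraic over $K[G]$. It is algebraic over $K[G_0]$ for some finite-dimensional $\Qb$-subspace $G_0\subseteq G$, so it lies in the real closed field $K((G_0))$. The rank of $G_0$ is finite and at most $r$, and Proposition~\ref{prop:finite} applies.

Conversely, let $s\le r$ be finite. Choose positive exponents $\gamma_1<\dots<\gamma_s$ in distinct Archimedean classes. Let $H_i$ be the convex subgroup generated by $\gamma_i$, and put $H_0=0$. The fields $F\cap K((H_i))$ are real closed, and $t^{-\gamma_i}>K((H_{i-1}))$. Hence $x_i\mapsto t^{-\gamma_i}$ extends to compatible ordered embeddings $k_i\to F\cap K((H_i))$. These send $\Omega_s$ into $I$ and preserve constant terms. For $\oz$, apply this to $F=\Rb((G))$ with $G\subseteq\no$ divisible of infinite rank.

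The last assertion follows from Lemma~\ref{lem:ranks}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Given $f$, take $f(\omega)$. For the converse, add the inequality $\sum_j(Y_j-a_j)^2>0$ to the system. By Theorem~\ref{thm:dioph}, the equations have a solution $y\neq a$ with constant term $a$ in some $\Omega_r$. Take $r$ least, so that $r\ge1$. Setting $x_r=0$ gives a solution in $\Omega_{r-1}$, which must be $a$. Thus $y=f(x_r)$ for a non-constant solution $f\in k_{r-1}[X]^n$ with $f(0)=a$. The existence of such an $f$ of given degree is a first order statement, so it transfers from $k_{r-1}$ to $\Rb$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:re}]
By Theorem~\ref{thm:dioph} and Lemma~\ref{lem:theta}, $\theta$ is solvable in $\oz$ if and only if some formula obtained from $\theta$ by finitely many operations $\psi\mapsto\psi_d$ has an integer solution. This condition is recursively enumerable. An equation over $\Zb$ is solvable in $\oz$ if and only if it is solvable in $\Zb$, as one sees by taking constant terms. Hence both theories are complete recursively enumerable sets, by the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}.
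\end{proof}

Infinite descent is not available in $\oz$. Corollary~\ref{cor:curves} lets us descend on the degrees of polynomials instead.

\begin{exa}
Every omnific solution of Markov's equation $x^2+y^2+z^2=3xyz$ consists of ordinary integers. Otherwise there is a non-constant solution $(f,g,h)$ in $\Rb[X]$. Its entries are non-zero. Take one with least sum of degrees and with $\deg f\le\deg g\le\deg h$. Comparing degrees gives $\deg h=\deg f+\deg g$. If $\deg f>0$, then replacing $h$ by $3fg-h=(f^2+g^2)/h$ lowers the sum. So $f$ is a constant $c\neq0$, and
\[ (g-\alpha h)(g-\alpha^{-1}h)=-c^2,\qquad\text{where }\alpha\in\mathbb{C},\ \alpha+\alpha^{-1}=3c. \]
Both factors are constant, so $\alpha=\alpha^{-1}=\pm1$. Then $-c^2$ is a real square, a contradiction.
\end{exa}

\section{Polynomial towers}\label{sec:tower}

The convex subgroups of the Hahn product over $\Sigma$ are the Hahn products over the final segments of $\Sigma$. Each has as a complement the Hahn product over the remaining initial segment. There is a least non-zero convex subgroup exactly when $\Sigma$ has a maximum, and it is then isomorphic to $\Rb$.

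\subsection{The base case}

Let $L$ be a field of characteristic $0$. Up to and including Proposition~\ref{prop:poly}, $Q$ is either $\Rb$ or the Hahn product over a non-empty $\Sigma$ with no maximum.

Let $N\subseteq L((Q^{\le0}))$ be the ideal of series annihilated by $\pi_H$ for some convex subgroup $H\ne0$. Put $\mathcal{G}=L((Q^{\le0}))/N$, and let $B_0$ be the image of $L[Q^{\le0}]$ in $\mathcal G$. If $Q=\Rb$, then $N=0$ and $B_0=L[\Rb^{\le0}]$. Otherwise $N$ consists of the series whose support has a negative upper bound, and $B_0=L$.

\begin{lem}\label{lem:between}
Let $S\le S'$ be non-empty subsets of $Q$. If $Q\neq\Rb$, assume that $S'-S$ has no positive lower bound. Then $S\le\gamma\le S'$ for some $\gamma\in Q$.
\end{lem}
\begin{proof}
This is clear for $\Rb$. In the other case, for $\sigma\in\Sigma$ let $\rho_\sigma$ be restriction to the coordinates $\le\sigma$. It preserves $\le$. By assumption $\rho_\sigma(S)$ and $\rho_\sigma(S')$ have a common element $g_\sigma$, which is unique because $\rho_\sigma(S)\le\rho_\sigma(S')$. By uniqueness, the functions $g_\sigma$ are compatible. Their union $\gamma$ has well-ordered support. Since $\rho_\sigma(S)\le\rho_\sigma(\gamma)\le\rho_\sigma(S')$ for all $\sigma$, we have $S\le\gamma\le S'$.
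\end{proof}

As in \cite{Ber}, put $x^{|\gamma}=t^{-\gamma}\tau_{\le\gamma}x$. For a $B_0$-subalgebra $B\subseteq\mathcal G$, define
\[ A(B)=\{x\in L((Q)): x^{|\gamma}+N\in B\text{ for all }\gamma\in Q\}. \]

\begin{lem}\label{lem:AB}
$A(B)$ is an admissible subfield of $L((Q))$.
\end{lem}
\begin{proof}
Clearly $A=A(B)$ is an $L[Q]$-module containing $L[Q]$. We check the other hypotheses of Proposition~\ref{prop:criterion}.

Let $x\in A$, let $C$ be a cut, and let $\gamma\in Q$. If $\gamma\in C$, then $(\tau_Cx)^{|\gamma}=x^{|\gamma}$. Suppose that $\gamma\notin C$. If $C$ has a supremum $\delta\in Q$, then $(\tau_Cx)^{|\gamma}$ equals $t^{\delta-\gamma}x^{|\delta}$ or $t^{\delta-\gamma}(x^{|\delta}-x_\delta)$, so its class is in $B$. If not, then either $C$ is empty, or $Q\ne\Rb$ and $C$ has an upper bound below $\gamma$. In both cases the class is $0$. Thus $A$ is truncation closed.

Let $x,y\in A$. As $A$ is stable under multiplication by monomials, closure under products follows once we show that $\tau_{\le0}(xy)+N\in B$. By Lemma~\ref{lem:segments}, $\tau_{\le0}(xy)$ is a finite sum of products $x'y'$ of non-zero elements of $A$ with $\supp(x')\le-\supp(y')$. If some $\gamma$ lies between these two sets, then $x'y'=(x')^{|\gamma}(y')^{|-\gamma}$ has its class in $B$. Otherwise $x'y'\in N$ by Lemma~\ref{lem:between}.

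Finally, let $H$ and $y$ be as in $(*)$. If $\gamma>H$, then $y^{|\gamma}=t^{-\gamma}y$ is annihilated by $\pi_H$. For any other $\gamma$, we have $y^{|\gamma}=a^{|\gamma}$ for some $a\in A$. So $y\in A$.
\end{proof}

\begin{prop}\label{prop:poly}
$\mathcal G$ is a polynomial ring over $B_0$, in variables represented by elements of $L((Q^{<0}))$.
\end{prop}
\begin{proof}
For $T\subseteq L((Q^{<0}))$, let $B_T$ be the $B_0$-algebra generated by the classes of the elements of $T$. By Zorn's lemma, there is a maximal $T$ such that these classes form an algebraically independent family over $B_0$ and $T\subseteq A(B_T)$. Put $B=B_T$ and $A=A(B)$. By Lemma~\ref{lem:AB}, each element of $B$ has a representative in $A\cap L((Q^{\le0}))$. It suffices to prove that $A=L((Q))$, for then $B=\mathcal G$.

Suppose not. Let $b$ be minimal over $A$, with support $S$, and choose $\gamma$ with $b^{|\gamma}+N\notin B$. Then $\gamma>S$, because the proper truncations of $b$ are in $A$ and $S$ has no maximum. It follows that $S$ has a supremum. This is clear if $Q=\Rb$, and otherwise the supremum is $\gamma$, since $b^{|\gamma}\notin N$. After multiplying $b$ by a monomial, we may assume that $\sup S=0$, so that $b\in L((Q^{<0}))$.

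The class of $b^{|\delta}$ is in $B$ for $\delta<0$, and $b^{|\delta}=t^{-\delta}b$ for $\delta\ge0$. Hence $b\in A(B_{T\cup\{b\}})$. By maximality of $T$, the class of $b$ is a root of a non-zero polynomial over $B$. Thus
\[ \sum_{k=0}^da_kb^k\in N,\qquad a_k\in A\cap L((Q^{\le0})),\quad a_d\notin N. \]
For some convex subgroup $H\ne0$ we get $\sum_k\pi_H(a_k)\pi_H(b)^k=0$. Here $\pi_H(a_k)\in A$ and $\pi_H(a_d)\neq0$. As $A$ is admissible, $\pi_Hb\in A$. Since $S$ meets $H$, the series $b-\pi_Hb$ is a proper truncation of $b$. Therefore $b\in A$, a contradiction.
\end{proof}

\begin{cor}\label{cor:bottom}
Let $Q$ be any non-zero Hahn product, and let $Y\subseteq L((Q^{\le0}))$ be finite. There are a convex subgroup $H\ne0$ and a finite tuple $z$ in $L((H^{<0}))$, algebraically independent over $L$, with $\pi_H(Y)\subseteq L[z]$.
\end{cor}
\begin{proof}
Suppose first that $Q$ has no least non-zero convex subgroup. By Proposition~\ref{prop:poly}, each $y\in Y$ is congruent modulo $N$ to a polynomial over $L$ in a finite tuple $z'$ of the chosen representatives. Take $H\neq0$ so small that $\pi_H$ turns these congruences into equalities. Then $z=\pi_Hz'$ works, as it is congruent to $z'$ modulo $N$.

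Otherwise take $H\cong\Rb$ to be the least one. By Proposition~\ref{prop:poly}, it suffices to know that finitely many negative reals $\gamma_j$ always lie in a monoid generated by finitely many $\Qb$-linearly independent negative reals. We recall the standard argument. Let $V$ be their $\Qb$-span. The $\Qb$-linear maps $V\to\Rb$ that are negative at every $\gamma_j$ form an open cone containing the inclusion. So this cone contains a basis of $\operatorname{Hom}(V,\Qb)$ in which the inclusion has positive coordinates. The dual basis of $V$ consists of positive reals, and the $\gamma_j$ have negative rational coordinates in it. Divide this basis by a suitable negative integer.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Let $S$ be the union of the supports of the elements of $Y$. For a convex subgroup $H$, let $\overline H$ be the largest convex subgroup containing $H$ with $S\cap\overline H=S\cap H$. Put $H_1=\overline{\{0\}}$, so that $\pi_{H_1}(Y)\subseteq D_0$.

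Suppose that we have $H_i=\overline{H_i}\ne G$ with $\pi_{H_i}(Y)\subseteq D_{i-1}\subseteq L_i$. Write $G=Q\oplus H_i$ with $Q$ a Hahn product, so that $Y\subseteq L_i((Q^{\le0}))$. Corollary~\ref{cor:bottom} gives a convex subgroup $H\supsetneq H_i$ of $G$ and a tuple $z_i$, supported in $H^{<0}\setminus H_i$ and algebraically independent over $L_i$, with $\pi_H(Y)\subseteq L_i[z_i]$. On $L_i[z_i]$, the map $\pi_{H_i}$ is evaluation at $z_i=0$. So with $H_{i+1}=\overline H$ we have
\[ \pi_{H_{i+1}}(Y)=\pi_H(Y)\subseteq D_i\subseteq L_{i+1}. \]

Since $H_i=\overline{H_i}$, there is some $s_i\in S\cap(H_{i+1}\setminus H_i)$. The $s_i$ are negative, so they decrease strictly. As $S$ is well-ordered, the construction ends with $H_{r+1}=G$, and then $Y\subseteq D_r$. By (1), $D_r\subseteq Z+K((G^{<0}))$.

Finally, let $Y\subseteq\oz$ be finite. The exponents occurring in $Y$ form a set of surreal numbers. Let $\Sigma$ be the union of their supports. The surreal numbers supported in $\Sigma$ form a Hahn product $G$, and $Y\subseteq\Zb+\Rb((G^{<0}))\subseteq\oz$.
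\end{proof}

\subsection{The case of omnific integers}

Fix a tower $D_0\subseteq\dots\subseteq D_r\subseteq\oz$ as above, and let $\mathfrak p_i$ be the ideal of $L_i[z_i]$ generated by $z_i$. Let $\mathbf H_i$ be the class of surreal numbers whose absolute value is below every $\gamma\in G$ with $\gamma>H_i$. It is a group, because $G$ is divisible. Let $\mathbf L_i$ be the field of surreal numbers supported in $\mathbf H_i$. Then $L_i\subseteq\mathbf L_i$, and $\mathbf L_i[z_i]\subseteq\mathbf L_{i+1}$.

As $G$ is a set, there is $\eta_i\in\mathbf H_i$ with $\eta_i>H_i$. Put $m_i=t^{-\eta_i}$. Comparing supports gives
\begin{equation}\label{eq:clear}
m_i\in\mathbf L_i,\qquad m_iL_i\subseteq\oz,\qquad \mathbf L_i\,\mathfrak p_i\subseteq\oz.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
By Theorem~\ref{thm:tower}, we may assume that the data lie in $D_i$ and use induction on $i$. All three statements are classical over $D_0=\Zb$. For a matrix $M$ over $L_i[z_i]$, write $M(0)$ for its value at $z_i=0$.

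(1) Let $e$ be an idempotent matrix over $D_i$. By Fact~\ref{fact:QS}, its image and kernel over $L_i[z_i]$ are free. So $e=hph^{-1}$, where $h\in\GL_n(L_i[z_i])$ and $p$ is diagonal with entries $0$ and $1$. Put $g=h\,h(0)^{-1}$. Then $e=g\,e(0)\,g^{-1}$. Since $g(0)=1$, both $g$ and $g^{-1}$ have entries in $D_i$. The induction hypothesis applies to $e(0)$.

(2) Let $\mathrm E$ be the group generated by the elementary $n\times n$ matrices over $\oz$. We use a device of Suslin: if $U$ is a column and $W$ a row over $\oz$, with $WU=0$ and some entry of $W$ zero, then $1+UW\in\mathrm E$. Indeed, say $W=(W',0)$, and let $U'$ consist of the first $n-1$ entries of $U$. Then $1+UW$ is obtained by elementary row operations from
\[ \begin{pmatrix}1+U'W'&0\\0&1\end{pmatrix}=
\begin{pmatrix}1&U'\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\W'&1\end{pmatrix}
\begin{pmatrix}1&-U'\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-W'&1\end{pmatrix}. \]

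Let $g\in\SL_n(D_i)$. By induction $g(0)\in\mathrm E$, so we may assume that $g(0)=1$. By Fact~\ref{fact:QS}, $g$ is a product of elementary matrices over $L_i[z_i]$. Split each into one with its off-diagonal entry in $L_i$ and one with that entry in $\mathfrak p_i$, and move the former to the right. Their product is $g(0)=1$. Hence $g$ is a product of $\SL_n(L_i)$-conjugates of the latter. Each of these has the form $1+puw$, where $p\in\mathfrak p_i$, and $u\ne0$ is a column and $w$ a row over $L_i$ with $wu=0$.

Choose $l$ with $u_l\ne0$, and let $\epsilon_1,\dots,\epsilon_n$ be the standard rows. Then $w$ is the sum of the rows $w^{(k)}=w_k(\epsilon_k-u_ku_l^{-1}\epsilon_l)$ for $k\ne l$. Each satisfies $w^{(k)}u=0$, and has a zero entry because $n\ge3$. Therefore
\[ 1+puw=\prod_{k\ne l}\bigl(1+(m_iu)(m_i^{-1}pw^{(k)})\bigr), \]
and each factor is in $\mathrm E$ by \eqref{eq:clear} and the device above.

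(3) We prove that every $2\times2$ matrix $M$ over $D_i$ with determinant $0$ is the product of a column and a row over $\oz\cap\mathbf L_{i+1}$. The assertion is the case $M=\left(\begin{smallmatrix}b&d\\e&c\end{smallmatrix}\right)$.

By unique factorization, $M=UW$ for a column $U$ and a row $W$ over $L_i[z_i]$. By \eqref{eq:clear}, it suffices to find $\lambda\in\mathbf L_i^\times$ such that $\lambda U(0)$ and $\lambda^{-1}W(0)$ have entries in $\oz$. Then $M=(\lambda U)(\lambda^{-1}W)$ is as required. If $U(0)=0$, take $\lambda=m_i^{-1}$. If $W(0)=0$, take $\lambda=m_i$. Otherwise $M(0)$ has rank one, and by induction it is a column times a row over $\oz\cap\mathbf L_i$. Over the field $\mathbf L_i$, this factorization differs from $U(0)W(0)$ by a scalar, which is the desired $\lambda$.
\end{proof}

\end{document}
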